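\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\HH}[1]{\mathrm{H}(#1)}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\newcommand{\EQ}{\;\Leftrightarrow\;}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Small Models, Homogeneous Sets, and Tail Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Holy and L\"ucke that characterizes large cardinals by ultrafilters for small models of set theory. The ultrafilters are read off from the tails of homogeneous sets, so that filter games, indescribability and embeddings into ill-founded models are not needed. Four clauses of the original statement require correction. We give counterexamples to these, prove amended versions, and prove all other clauses as stated.
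\end{abstract}

\maketitle

\section{Introduction}

Many large cardinal properties of a cardinal $\kappa$ can be expressed by asking for ultrafilters that measure only those subsets of $\kappa$ that lie in a small model of set theory. Holy and L\"ucke \cite[Theorem 1.2]{HL} brought such characterizations, ranging from regularity to strong forms of Ramseyness, into a single theorem. The purpose of this paper is to derive that theorem directly from the combinatorial definitions of the cardinals involved. We do not treat the further results of \cite{HL} on induced ideals.

\subsection{Characterization schemes}

Throughout, $\kappa$ is an uncountable cardinal and $\theta>\kappa$ is regular. For an infinite cardinal $\lambda\leq\kappa$, a \emph{$(\lambda,\kappa)$-model} is a model $M$ of $\ZFC^-$ of size $\lambda$ with $(\lambda+1)\cup\{\kappa\}\subseteq M$. If $\lambda=\kappa$, then $M$ is called a \emph{weak $\kappa$-model}. Given a property $\Psi$, we say that $M$ \emph{carries $\Psi$} if some uniform $M$-ultrafilter on $\kappa$ has this property. The three schemes of \cite{HL} compare large cardinal properties of $\kappa$ with the following statements.

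\begin{itemize}
\item[$\sA(\Psi)$:] For all sufficiently large $\theta$ and all infinite $\lambda<\kappa$, each $x\in\HH\theta$ belongs to a $(\lambda,\kappa)$-model $M\prec\HH\theta$ that carries $\Psi$.
\item[$\sB(\Psi)$:] Each $x\subseteq\kappa$ belongs to a transitive weak $\kappa$-model that carries $\Psi$.
\item[$\sC(\Psi)$:] For all sufficiently large $\theta$, each $x\in\HH\theta$ belongs to a weak $\kappa$-model $M\prec\HH\theta$ that carries $\Psi$.
\end{itemize}
We write $\sC^*(\Psi)$ for the version of $\sC(\Psi)$ that refers to all regular $\theta>\kappa$.

\subsection{Large cardinal characterizations}

We use the following abbreviations, in which $+$ denotes conjunction. The terms are defined in Section \ref{sec:basic}.
\begin{align*}
\Psi_{ia}&\equiv\text{${<}\kappa$-amenable $+$ ${<}\kappa$-complete}, &
\Psi_{wR}&\equiv\Psi_{cie}+\text{$\Ult(M,U)$ is well-founded},\\
\Psi_{wc}&\equiv\text{$\kappa$-amenable $+$ ${<}\kappa$-complete}, &
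\Psi_{R}&\equiv\Psi_{cie}+\text{countably complete},\\
\Psi_{cie}&\equiv\text{$\kappa$-amenable $+$ $M$-normal}, &
\Psi_{iR}&\equiv\Psi_{cie}+\text{stationary-complete},\\
\Psi_{nR}&\equiv\text{$\kappa$-amenable $+$ normal}, &
\Psi_{sc}&\equiv\text{${<}\kappa$-amenable $+$ $M$-normal $+$ stationary-complete}.
\end{align*}

The next theorem is numbered like \cite[Theorem 1.2]{HL}, and a dagger marks each amended clause. For countable models, (1), (2a) and (4b) go back to Kunen \cite{Ku}, Kleinberg \cite{Kl}, and Abramson, Harrington, Kleinberg and Zwicker \cite{AHKZ}. The last paper is also the source of (5b) and (5c). Item (3a) is implicit in work of Mitchell \cite{Mi} and Dodd \cite{Do}, and was isolated by Gitman \cite{Gi} and by Sharpe and Welch \cite{SW}.

\begin{theorem}\label{main}
Let $\kappa$ be an uncountable cardinal.
\begin{itemize}
\item[(1)] $\kappa$ is weakly compact $\EQ\sA(\Psi_{wc})\EQ\sB(\Psi_{wc})\EQ\sC(\Psi_{wc})$.
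\item[(2a)] $\kappa$ is completely ineffable $\EQ\sA(\Psi_{cie})\EQ\sC(\Psi_{cie})$.
\item[(2b)] $\kappa$ is $\omega$-Ramsey $\EQ\sC(\Psi_{wR})\;\Rightarrow^\dagger\;\sA(\Psi_{wR})$.
\item[(2c)] $\kappa$ is $\Delta^\forall_\omega$-Ramsey $\EQ\sA(\Psi_{iR})\EQ\sC(\Psi_{iR})\EQ\sC(\Psi_{nR})\EQ\sA(\Psi_{nR}+M\text{-normal})^\dagger$.
\item[(3a)] $\kappa$ is Ramsey $\EQ\sB(\Psi_R)$.
\item[(3b)] $\kappa$ is ineffably Ramsey $\EQ\sB(\Psi_{iR})$.
\item[(4a)] $\kappa$ is regular $\EQ\sA({<}\kappa\text{-complete})\EQ\sA(M\text{-normal}+\bigcap U\neq\emptyset)^\dagger$.
\item[(4b)] $\kappa$ is inaccessible $\EQ\sA(\Psi_{ia})\EQ\sA({<}\kappa\text{-amenable}+\text{normal})\EQ\sA(\text{normal})$.
\item[(5a)] $\kappa$ is weakly compact $\EQ\sB(\Psi_{ia})\EQ\sC(\Psi_{ia})\EQ\sB(\Psi_{sc})\EQ\sC(\Psi_{sc})$.
\item[(5b)] $\kappa$ is weakly ineffable $\EQ\sB(M\text{-genuine})^\dagger\EQ\sC(M\text{-genuine})^\dagger$.
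\item[(5c)] $\kappa$ is ineffable $\EQ\sB(\text{normal})\EQ\sC(\text{normal})$.
\end{itemize}
\end{theorem}

The version in \cite{HL} has $\sA(\text{normal})$ at the end of (4a), \emph{genuine} in place of \emph{$M$-genuine} in (5b), $\sA(\Psi_{nR})$ at the end of (2c), and an equivalence at the end of (2b). We do not prove these four statements, because each of them has a counterexample.

\begin{theorem}\label{counter}
\begin{enumerate}
\item $\sA(\text{normal})$ fails at the regular cardinal $\omega_1$.
\item $\sB(\text{genuine})$ and $\sC(\text{genuine})$ fail at the least weakly ineffable cardinal.
\item The least inaccessible limit of strongly compact cardinals satisfies $\sA(\Psi_{nR})$, but is not $\Delta^\forall_\omega$-Ramsey.
\item If $0^\#$ exists, then there is a transitive model of $\ZFC$ in which some cardinal satisfies $\sA(\Psi_{wR})$, but is not $\omega$-Ramsey.
\end{enumerate}
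\end{theorem}

The change in (2c) only concerns the wording, since $M$-normality is assumed in \cite[Theorem 9.9]{HL}, from which that clause is derived. The other three changes are substantial.

\subsection{The method and its sources}

Say that an unbounded set $H\subseteq\kappa$ \emph{decides} $M$ if every subset of $\kappa$ in $M$ either contains or misses a tail of $H$. Such a set yields a ${<}\kappa$-complete $M$-ultrafilter, which is normal if $H$ is stationary. We obtain deciding sets from a single colouring of pairs, from a single list, or from indiscernibles. In the first case, repeating the step $\omega$ times yields amenability.

This replaces the correspondences between filters and embeddings in \cite[Sections 2--3]{HL}, the use of $\Pi^1_1$-indescribability in \cite[Section 7]{HL}, and the games in \cite[Sections 9, 11 and 13]{HL}. We also prove the results that \cite{HL} imports from \cite{AHKZ} and \cite{Gi}, as far as they are needed. Beyond basic model theory and Fodor's lemma, the proof of Theorem \ref{main} only quotes the fact that $\kappa\to(\kappa)^2_2$ implies inaccessibility \cite[Lemma 9.9]{Je}.

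The individual ideas are classical. Deciding sets witness that a family is not splitting, and their connection with weak compactness and ineffability is known from work of Suzuki \cite{Su}, Fuchs and Minden \cite{FM}, and Sch\"urz \cite{Sc}. The lexicographic colouring goes back to Sierpi\'nski and is used in a similar way in \cite{JK} and \cite[Section 11]{HL}. Chains of length $\omega$ produce amenable filters in \cite{HS}, \cite{NW} and \cite[Lemma 6.3]{HL}. Lemma \ref{rowbottom} is Rowbottom's argument, and the derivative in Section \ref{sec:cie} appears in \cite{Kl} and \cite[Theorem 3.7]{Gi}. Section \ref{sec:ramsey} uses the good indiscernibles of \cite{Do} and \cite{Gi}, but builds the model in one step, as in Silver's theory of $0^\#$. Our contribution is the arrangement of these ideas, together with the counterexamples.

\section{Some basic notions}\label{sec:basic}

By a \emph{model} we mean either some $M\prec\HH\theta$ with $\kappa\in M$, or a transitive weak $\kappa$-model. Colourings, lists and sequences of subsets of $\kappa$ are coded by subsets of $\kappa$ through G\"odel pairing. Hence each of $\sA(\Psi)$, $\sB(\Psi)$ and $\sC(\Psi)$ allows us to place any such object in a model that carries $\Psi$.

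Given subsets $A_\xi$ of $\kappa$ and a set $z$, let $A^z_\xi=A_\xi$ if $\xi\in z$, and let $A^z_\xi=\kappa\setminus A_\xi$ otherwise. We write $\Delta_\xi A_\xi=\Set{\alpha<\kappa}{\forall\xi<\alpha\ \alpha\in A_\xi}$.

\begin{definition}\label{def}
An \emph{$M$-ultrafilter} is an ultrafilter $U$ of the Boolean algebra $\pow(\kappa)\cap M$. It is \emph{uniform} if its members have size $\kappa$. In the following, $\vec A=\seq{A_\xi}{\xi<\mu}$ ranges over the sequences of subsets of $\kappa$ that belong to $M$.
\begin{enumerate}
\item $U$ is \emph{${<}\kappa$-complete} (for $M$) if $\bigcap_\xi A_\xi\in U$ whenever $\mu<\kappa$ and $A_\xi\in U$ for all $\xi\in M\cap\mu$. It is \emph{$M$-normal} if the same holds with $\mu=\kappa$ and $\Delta_\xi A_\xi$.
\item $U$ is \emph{${<}\kappa$-amenable} if for each $\vec A$ with $\mu<\kappa$, there is $z\in\pow(\mu)\cap M$ with $A^z_\xi\in U$ for all $\xi\in M\cap\mu$. It is \emph{$\kappa$-amenable} if this holds for $\mu=\kappa$.
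\item $U$ is \emph{countably complete} (\emph{stationary-complete}) if every intersection of countably many of its members is nonempty (stationary).
\item $U$ is \emph{normal} if every $\kappa$-sequence of its members has a stationary diagonal intersection.\footnote{If $|U|<\kappa$, this says that $\bigcap U$ is stationary. If $|U|=\kappa$ is regular, it suffices to test one enumeration of $U$. This is the form in which the definition is given in \cite{HL}.}
\item Let $\kappa\subseteq M$. Then $U$ is \emph{genuine} if every $\kappa$-sequence of its members has an unbounded diagonal intersection. It is \emph{$M$-genuine} if for each $\vec A$ with $\mu=\kappa$, the set $\Delta_\xi A^z_\xi$ is unbounded, where $z=\Set{\xi}{A_\xi\in U}$.
\end{enumerate}
\end{definition}

Only $M$-genuineness does not occur in \cite{HL}. It is modelled on the flipping properties of \cite{AHKZ}. The ultrapower $\Ult(M,U)$ is formed from the functions in $M$ with domain $\kappa$.

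From now on, all $M$-ultrafilters are uniform, so they contain all final segments of $\kappa$ that lie in $M$. By padding short sequences with copies of $\kappa$, we see that $M$-normality implies ${<}\kappa$-completeness, that $\kappa$-amenability implies ${<}\kappa$-amenability, and that normality implies stationary-completeness.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $U$ is $M$-normal, then it contains all clubs in $M$. If also $M\prec\HH\theta$, then all members of $U$ are stationary.
\item If $\kappa\subseteq M$, then genuine $\Leftrightarrow$ normal $\Rightarrow$ $M$-genuine $\Rightarrow$ $M$-normal.
\end{enumerate}
\end{lemma}

\begin{proof}
For a club $C$, let $C_\xi=\Set{\alpha<\kappa}{\alpha>\min(C\setminus(\xi+1))}$. Then $\Delta_\xi C_\xi\subseteq C\cup\{0\}$. This gives the first part of (1), and elementarity gives the second.

Let $\kappa\subseteq M$. Then every $C_\xi$ is in $U$, whether or not $C\in M$. If $U$ is genuine and all $A_\xi$ are in $U$, then $\Delta_\xi(A_\xi\cap C_\xi)$ is unbounded, so $\Delta_\xi A_\xi$ meets $C$. Thus genuine filters are normal. Normal filters are clearly genuine and $M$-genuine. Finally, suppose that $\vec A\in M$ is a $\kappa$-sequence from $U$ with $D=\Delta_\xi A_\xi\notin U$. Then $\seq{A_\xi\setminus D}{\xi<\kappa}\in M$ is a sequence from $U$ with diagonal intersection $\{0\}$, so $U$ is not $M$-genuine.
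\end{proof}

\begin{lemma}\label{down}
Let $\Psi$ be a conjunction of properties from Definition \ref{def}(1)--(4), the well-foundedness of the ultrapower, and $\bigcap U\neq\emptyset$. If $M\prec\HH\theta$ carries $\Psi$ and $(\lambda+1)\cup\{x\}\subseteq M$, then some $(\lambda,\kappa)$-model $\bar M\prec M$ with $x\in\bar M$ carries $\Psi$. Hence $\sC(\Psi)$ implies $\sA(\Psi)$. Moreover, $\sC^*(\Psi)$ implies $\sB(\Psi)$ for every property $\Psi$.
\end{lemma}

\begin{proof}
Take $\langle\bar M,\in,\bar U\rangle\prec\langle M,\in,U\rangle$ of size $\lambda$ with $(\lambda+1)\cup\{\kappa,x\}\subseteq\bar M$. Uniformity and the properties in (1) and (2) are first order. Those in (3) and (4), as well as $\bigcap U\neq\emptyset$, pass to subsets of $U$. The ultrapower of $\bar M$ embeds into that of $M$. For the last claim, note that weak $\kappa$-models $M\prec\HH{\kappa^+}$ are transitive.
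\end{proof}

\section{Correspondences between homogeneous sets and ultrafilters}\label{sec:tails}

In this section, $\kappa$ is regular. We first pass from ultrafilters to homogeneous sets, and then go in the opposite direction.

\begin{lemma}\label{rowbottom}
If $U$ satisfies $\Psi_{cie}$ and $0<n<\omega$, then every $c:[\kappa]^n\to2$ in $M$ has a homogeneous set in $U$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. Given $c:[\kappa]^{n+1}\to 2$ in $M$, fix a bijective enumeration $\seq{s_\xi}{\xi<\kappa}\in M$ of $[\kappa]^n$, and let $A_\xi=\Set{\alpha>\max s_\xi}{c(s_\xi\cup\{\alpha\})=1}$. Let $z\in M$ witness amenability for this sequence, and set $c'(s_\xi)=1$ if and only if $\xi\in z$. Then $U$ contains $\Delta_\xi A^z_\xi$, the club of all $\alpha$ with $[\alpha]^n\subseteq\Set{s_\xi}{\xi<\alpha}$, and, by induction, a homogeneous set for $c'$. Let $H$ be the intersection of these three sets. We have $c(s\cup\{\alpha\})=c'(s)$ for $\alpha\in H$ and $s\in[\alpha]^n$, so $H$ is homogeneous for $c$.
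\end{proof}

If an unbounded set $H\subseteq\kappa$ decides a weak $\kappa$-model $M$, we define its \emph{tail filter} by
\[U(M,H)=\Set{A\in\pow(\kappa)\cap M}{H\setminus A\text{ is bounded in }\kappa}.\]

\begin{lemma}\label{tail}
$U(M,H)$ is a uniform, ${<}\kappa$-complete and countably complete $M$-ultrafilter. If $H$ is stationary, then it is normal.
\end{lemma}

\begin{proof}
By regularity, an intersection of fewer than $\kappa$ tails of $H$ is a tail of $H$. This gives the first statement. If $H\setminus f(\xi)\subseteq A_\xi$ for all $\xi<\kappa$, then $\Delta_\xi A_\xi$ contains all $\alpha\in H$ that are closed under $f$. This gives the second.
\end{proof}

\begin{lemma}\label{colour}
For every weak $\kappa$-model $M$, there is $c_M:[\kappa]^2\to2$ such that each unbounded homogeneous set for $c_M$ decides $M$.
\end{lemma}

\begin{proof}
Let $\pow(\kappa)\cap M=\Set{A_\xi}{\xi<\kappa}$, and define $b_\alpha\in{}^\kappa2$ by $b_\alpha(\xi)=1\Leftrightarrow\alpha\in A_\xi$. Colour $\alpha<\beta$ according to whether $b_\alpha\leq_{\mathrm{lex}}b_\beta$. Let $H$ be unbounded and homogeneous, so that $\seq{b_\alpha}{\alpha\in H}$ is lexicographically monotone. We show by induction on $\xi$ that $b_\alpha(\xi)$ is constant on a tail of $H$. By the induction hypothesis and regularity, $b_\alpha{\restriction}\xi$ is constant on some tail. On this tail, the bit $b_\alpha(\xi)$ is monotone in $\alpha$, so it changes at most once.
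\end{proof}

A \emph{tower} in $\HH\theta$ is a sequence $\seq{M_n,H_n}{n<\omega}$ such that each $M_n\prec\HH\theta$ is a weak $\kappa$-model decided by $H_n$, and
\[M_n\cup\{H_n\}\subseteq M_{n+1},\qquad H_{n+1}\subseteq H_n.\]
Its \emph{limit} consists of $M_\omega=\bigcup_nM_n$ and $U_\omega=\bigcup_nU(M_n,H_n)$. Call a nonempty family $\calS$ of unbounded subsets of $\kappa$ a \emph{partition class} if for all $S\in\calS$ and $c:[S]^2\to2$, some subset of $S$ in $\calS$ is homogeneous for $c$.

\begin{lemma}\label{tower}
\begin{enumerate}
\item If $\calS$ is a partition class and $x\in\HH\theta$, then there is a tower in $\HH\theta$ with $x\in M_0$ and all $H_n$ in $\calS$.
\item The limit of every tower satisfies $\Psi_{wc}$. If all $H_n$ are stationary, then $U_\omega$ is $M_\omega$-normal. If $\bigcap_nH_n$ is stationary, then $U_\omega$ is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
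(1) Alternately choose $M_n$ by the L\"owenheim--Skolem theorem, and $H_n\in\calS$ homogeneous for $c_{M_n}$ and contained in its predecessor.

(2) Since the $H_n$ decrease, $U_\omega\cap M_n=U(M_n,H_n)$. Every sequence $\vec A\in M_\omega$ of at most $\kappa$ subsets of $\kappa$ lies in some $M_n$, and so do its terms. Thus completeness, and in the stationary case $M_\omega$-normality, follow from Lemmas \ref{tail} and \ref{basic}(2). The set $\Set{\xi}{A_\xi\in U_\omega}$ is definable from $\vec A$ and $H_n$, so it belongs to $M_{n+1}$. This proves amenability. If $H=\bigcap_nH_n$ is stationary, then $H$ decides $M_\omega$ and $U_\omega=U(M_\omega,H)$ is normal.
\end{proof}

\section{Regular and inaccessible cardinals}

The cardinals in this section need not have partition properties, and a single ordinal takes the place of a homogeneous set. We begin with an observation that is used in most converse implications.

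\begin{lemma}\label{regular}
If $\Psi$ implies ${<}\kappa$-completeness, then each of $\sA(\Psi)$, $\sB(\Psi)$ and $\sC(\Psi)$ implies that $\kappa$ is regular.
\end{lemma}

\begin{proof}
Otherwise, place in $M$ a sequence of fewer than $\kappa$ final segments of $\kappa$ with empty intersection. Completeness yields $\emptyset\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4a) and (4b)]
Let $\kappa$ be regular, and fix $\theta$, an infinite $\lambda<\kappa$ and $x\in\HH\theta$. Take a continuous chain $\seq{N_\gamma}{\gamma<\kappa}$ of elementary submodels of $\HH\theta$ of size less than $\kappa$, with $(\lambda+1)\cup\{\kappa,x\}\subseteq N_0$ and $\gamma\subseteq N_\gamma$. For $\gamma$ in the club $E=\Set{\gamma}{N_\gamma\cap\kappa=\gamma}$, let
\[U_\gamma=\Set{A\in\pow(\kappa)\cap N_\gamma}{\gamma\in A}.\]
Bounded sets in $N_\gamma$ are subsets of $\gamma$, so $U_\gamma$ is uniform. It is $N_\gamma$-normal by the definition of diagonal intersections, and $\gamma\in\bigcap U_\gamma$. Lemmas \ref{down} and \ref{regular} now give (4a).

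Let $\kappa$ be inaccessible. If $\mu<\gamma\in E$, then $|\pow(\mu)|\in N_\gamma\cap\kappa=\gamma$, and hence $\pow(\mu)\subseteq N_\gamma$. So $U_\gamma$ is ${<}\kappa$-amenable. For each $\gamma\in E$ of cofinality $\lambda^+$, shrink $\langle N_\gamma,U_\gamma\rangle$ to a pair $\langle M_\gamma,U_\gamma\cap M_\gamma\rangle$ of size $\lambda$ as in Lemma \ref{down}. Then $M_\gamma\subseteq N_\beta$ for some $\beta<\gamma$. By Fodor's lemma, one $\beta$ works for stationarily many $\gamma$. Since $2^{|N_\beta|}<\kappa$, stationarily many $\gamma$ yield the same pair $\langle M,U\rangle$. All of them lie in $\bigcap U$. Thus $U$ is ${<}\kappa$-amenable, $M$-normal and normal, which gives the forward implications of (4b).

Suppose that $\kappa$ is not inaccessible. Then there are an infinite $\lambda<\kappa$ and a sequence $\vec A=\seq{A_\xi}{\xi<\lambda}$ such that $\bigcap_\xi A^z_\xi$ is bounded for every $z\subseteq\lambda$. Indeed, if $\kappa$ is singular, use final segments with empty intersection. If $\iota:\kappa\to\pow(\lambda)$ is injective, use $A_\xi=\Set{\alpha}{\xi\in\iota(\alpha)}$. Let $M$ be a $(\lambda,\kappa)$-model containing $\vec A$, let $U$ be an $M$-ultrafilter, and let $z=\Set{\xi}{A_\xi\in U}$. Then $\bigcap U\subseteq\bigcap_\xi A^z_\xi$ is bounded, so $U$ is not normal. Also, $\Psi_{ia}$ would give $z\in M$ and $\bigcap_\xi A^z_\xi\in U$, contrary to uniformity.
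\end{proof}

\section{Weakly compact cardinals}

Recall that $\kappa$ is \emph{weakly compact} if every $c:[\kappa]^2\to2$ has a homogeneous set of size $\kappa$. Such a cardinal is inaccessible, and its unbounded subsets form a partition class.

\begin{proof}[Proof of Theorem \ref{main}(1) and (5a)]
Let $\kappa$ be weakly compact. Lemma \ref{tower} gives $\sC^*(\Psi_{wc})$. We show $\sC^*(\Psi_{sc})$, after which Lemma \ref{down} yields all forward implications.

Given $x\in\HH\theta$, take a weak $\kappa$-model $M\prec\HH\theta$ that contains $x$ and is closed under countable sequences. By inaccessibility, $M$ contains all bounded subsets of $\kappa$, so every $M$-ultrafilter is ${<}\kappa$-amenable. By Lemma \ref{colour}, some $H$ decides $M$. Call a function $f:\kappa\to\kappa$ in $M$ \emph{large} if it exceeds each $\beta<\kappa$ on a tail of $H$. The identity is large, and the relation ``$g<f$ on a tail of $H$'' is well-founded. Let $f$ be a minimal large function, and define a uniform $M$-ultrafilter by
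\[U=\Set{A\in\pow(\kappa)\cap M}{f^{-1}[A]\in U(M,H)}.\]

Suppose that $\vec A\in M$ is a $\kappa$-sequence from $U$ with $\Delta_\xi A_\xi\notin U$. Let $g(\alpha)$ be the least $\xi<f(\alpha)$ with $f(\alpha)\notin A_\xi$, or $0$ if there is none. On a tail of $H$, such a $\xi$ exists, and so $g<f$. Hence $g$ is not large. Since $H$ decides $M$, there is $\beta<\kappa$ with $g\leq\beta$ on a tail of $H$. But $f(\alpha)\in\bigcap_{\xi\leq\beta}A_\xi$ on a tail of $H$, a contradiction. So $U$ is $M$-normal. By the closure of $M$, countable intersections of members of $U$ are in $U$, and they are stationary by Lemma \ref{basic}(1).

For the converses, note that $\Psi_{wc}$ and $\Psi_{sc}$ imply $\Psi_{ia}$. So we may assume one of $\sB(\Psi_{ia})$, $\sC(\Psi_{ia})$ and $\sA(\Psi_{wc})$. Then $\kappa$ is regular. Given $c:[\kappa]^2\to2$, take a corresponding pair $\langle M,U\rangle$ with $c\in M$, and let $A_\xi=\Set{\alpha>\xi}{c(\{\xi,\alpha\})=1}$.

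We claim that for some $z\subseteq\kappa$, all of the sets $K_\beta=\bigcap_{\xi<\beta}A^z_\xi$ with $\beta<\kappa$ are unbounded. In the first two cases, let $z=\Set{\xi}{A_\xi\in U}$. Then $z\cap\beta\in M$, and hence $K_\beta\in U$. In the third case, let $z\in M$ witness $\kappa$-amenability. Then $K_\beta\in U$ for $\beta\in M$, and the claim follows by elementarity.

For $i<\kappa$, recursively choose $\gamma_i\in K_\beta\setminus\beta$, where $\beta=\sup_{k<i}(\gamma_k+1)$. If $k<i$, then $c(\{\gamma_k,\gamma_i\})=1$ if and only if $\gamma_k\in z$. So $z$ splits $\Set{\gamma_i}{i<\kappa}$ into two homogeneous sets, one of which has size $\kappa$.
\end{proof}

\section{Weakly ineffable and ineffable cardinals}

A \emph{list} is a sequence $\seq{d_\alpha}{\alpha<\kappa}$ with $d_\alpha\subseteq\alpha$. A regular $\kappa$ is \emph{weakly ineffable} (\emph{ineffable}) if for every list, there is $D\subseteq\kappa$ such that $\Set{\alpha}{d_\alpha=D\cap\alpha}$ is unbounded (stationary). We treat the two notions together.

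\begin{proof}[Proof of Theorem \ref{main}(5b) and (5c)]
Let $\kappa$ be weakly ineffable, and let $M\prec\HH\theta$ be any weak $\kappa$-model. Enumerate the $\kappa$-sequences of subsets of $\kappa$ in $M$ as $\seq{A_{\eta,\xi}}{\xi<\kappa}$ for $\eta<\kappa$. Let $C\ni0$ be the club of ordinals closed under the G\"odel pairing function $p$, and set
\[d_\alpha=\begin{cases}\Set{p(\eta,\xi)}{\eta,\xi<\alpha,\ \alpha\in A_{\eta,\xi}}&\text{if }\alpha\in C,\\ \{\max(C\cap\alpha)\}&\text{otherwise.}\end{cases}\]
Choose $D$ such that $H=\Set{\alpha}{d_\alpha=D\cap\alpha}$ is unbounded, and stationary if $\kappa$ is ineffable. If $H\setminus C$ were unbounded, then $D$ would be a singleton, and $\max(C\cap\alpha)$ would be constant on an unbounded set. This is impossible, so a tail of $H$ is contained in $C$.

Let $z(\eta)=\Set{\xi}{p(\eta,\xi)\in D}$. Every $\alpha\in H\cap C$ above $\eta$ lies in $\Delta_\xi A^{z(\eta)}_{\eta,\xi}$. It follows that $H$ decides $M$, that $z(\eta)=\Set{\xi}{A_{\eta,\xi}\in U(M,H)}$, and that $U(M,H)$ is $M$-genuine. If $H$ is stationary, then $U(M,H)$ is normal. By Lemma \ref{down}, this gives the forward implications.

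Conversely, each of the four statements implies that $\kappa$ is regular, by Lemmas \ref{basic}(2) and \ref{regular}. Given a list, take a corresponding pair $\langle M,U\rangle$ with the list in $M$. Let $A_\xi=\Set{\alpha}{\xi\in d_\alpha}$ and $z=\Set{\xi}{A_\xi\in U}$. Then
\[\Set{\alpha}{d_\alpha=z\cap\alpha}=\Delta_\xi A^z_\xi.\]
This set is unbounded if $U$ is $M$-genuine, and stationary if $U$ is normal.
\end{proof}

\section{Completely ineffable cardinals}\label{sec:cie}

A regular $\kappa$ is \emph{completely ineffable} if there is a partition class that consists of stationary sets and is closed under supersets.

\begin{proof}[Proof of Theorem \ref{main}(2a)]
If $\kappa$ is completely ineffable, then Lemma \ref{tower} gives $\sC(\Psi_{cie})$, and this implies $\sA(\Psi_{cie})$.

Assume $\sA(\Psi_{cie})$, so that $\kappa$ is regular. Let $\calS_0$ be the family of stationary subsets of $\kappa$. Let $\calS_{i+1}$ consist of those $S\in\calS_i$ for which every $c:[S]^2\to2$ has a homogeneous subset in $\calS_i$, and take intersections at limits. These families are closed under supersets, and $\calS_\delta=\calS_{\delta+1}$ for some $\delta$. It suffices to show that $\calS_\delta\neq\emptyset$.

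Take $M\prec\HH\theta$ containing $\seq{\calS_i}{i\leq\delta}$, and an $M$-ultrafilter $U$ with $\Psi_{cie}$. We show $U\subseteq\calS_i$ by induction on $i\in M\cap(\delta+1)$. The case $i=0$ is Lemma \ref{basic}(1), and the limit case follows from elementarity. Suppose that $U\subseteq\calS_i$ and $S\in U$. By Lemma \ref{rowbottom}, every $c:[S]^2\to2$ in $M$ has a homogeneous subset in $U$, and hence in $\calS_i$. By elementarity, $S\in\calS_{i+1}$. Since $\delta\in M$, we obtain $\kappa\in\calS_\delta$.
\end{proof}

\section{Ramsey and ineffably Ramsey cardinals}\label{sec:ramsey}

The cardinal $\kappa$ is \emph{Ramsey} (\emph{ineffably Ramsey}) if for every $c:[\kappa]^{<\omega}\to2$, there is a set $H$ of size $\kappa$ (a stationary set $H$) such that $c$ is constant on each $[H]^n$. Both properties imply weak compactness. Here the deciding set will be a set of indiscernibles, and amenability will come from shifting them.

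Let $\kappa$ be Ramsey, fix $x\subseteq\kappa$ and a well-order $\lhd$ of $\mathrm{V}_\kappa$, and let $\mathfrak A=\langle\mathrm{V}_\kappa,\in,\lhd,x\rangle$. This structure has definable Skolem functions and satisfies $\ZFC$ in its language. We identify finite sets of ordinals with increasing tuples, and write $s<s'$ for $\max s<\min s'$.

\begin{lemma}\label{indisc}
There is an unbounded $I\subseteq\kappa$ such that $\mathfrak A\models\varphi(\vec\xi,s)\leftrightarrow\varphi(\vec\xi,s')$ for all formulas $\varphi$, all $s,s'\in[I]^n$ and all ordinals $\vec\xi$ below $\min(s\cup s')$. If $\kappa$ is ineffably Ramsey, then $I$ can be chosen stationary.
\end{lemma}

\begin{proof}
List all formulas as $\varphi_n(v_0,\dots,v_{n-1})$, allowing dummy variables, and colour $s$ by the truth value of $\varphi_{|s|}(s)$. Every unbounded homogeneous set is a set of indiscernibles for $\mathfrak A$. If $\kappa$ is ineffably Ramsey, let $I$ be a stationary set of indiscernibles. Otherwise, let $I\subseteq\kappa$ be an unbounded set of indiscernibles with $\min I$ as small as possible.

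We first show that a definable function $t$ with $t(s)\in\min s$ for all $s\in[I]^n$ is constant on $[I]^n$. It suffices to find $s<s'$ with $t(s)=t(s')$. For then the equation holds for all $s<s'$, and any two tuples lie below a common third one. If $I$ is stationary, apply Fodor's lemma to the map sending $\gamma\in I$ to the value of $t$ at the first $n$ elements of $I\setminus\gamma$. Otherwise, cut $I$ into consecutive blocks $s_i$ of size $n$, for $i<\kappa$. If the ordinals $t(s_i)$ are not equal, then they are strictly monotone by indiscernibility, and hence increasing. They then form an unbounded set of indiscernibles with minimum $t(s_0)<\min I$, a contradiction.

Now suppose that some $\vec\xi$ below $\min(s\cup s')$ distinguishes $s$ from $s'$ by means of $\varphi$. Comparing both tuples with a later one, we may assume that $s<s'$. By indiscernibility, every pair $s<s'$ in $[I]^n$ is distinguished by some $\vec\xi$ below $\min s$. The coordinates of the lexicographically least such $\vec\xi$ are definable functions of $s\cup s'$, so they are constant by the previous paragraph. For this constant $\vec\xi$ and $s<s'<s''$, the formula $\varphi$ takes three distinct truth values, which is absurd.
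\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3a) and (3b)]
Let $I$ be as in Lemma \ref{indisc}. Add constants for all $\xi<\kappa$ and further constants $c_n$ for $n<\omega$. Let $T$ consist of the sentences $\varphi(\vec\xi,c_0,\dots,c_{n-1})$ such that $\mathfrak A\models\varphi(\vec\xi,s)$ for some, equivalently all, $s\in[I]^n$ above $\vec\xi$. The theory $T$ is complete. Each countable part of it holds in $\mathfrak A$ if the $c_n$ are interpreted by sufficiently large members of $I$. Let $N$ be the Skolem hull of the constants in a model of $T$. A descending $\in$-sequence in $N$ would be described by a countable part of $T$, so $N$ is well-founded, and we take it to be transitive.

Suppose that $t(\vec\xi,\vec c\,)\in c_0$ holds in $N$. Choose $s$ from $I$ above $\vec\xi$, and let $\eta=t(\vec\xi,s)<\min s$. Since $s$ also lies above $\eta$, the sentence $t(\vec\xi,\vec c\,)=\eta$ is in $T$. So the elements of $c_0$ are exactly the values of the constants $\xi<\kappa$, in their natural order. Hence each of these constants denotes itself, $c_0=\kappa$, and $x\in N$. It follows that $M=\HH{\kappa^+}^N$ is a transitive weak $\kappa$-model that contains $x$.

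By the definition of $T$, the shift
\[j\bigl(t(\vec\xi,c_0,\dots,c_{n-1})\bigr)=t(\vec\xi,c_1,\dots,c_n)\]
is a well-defined elementary embedding $j:N\to N$. It fixes all $\xi<\kappa$ and moves $\kappa$. If $A=t(\vec\xi,c_0,\dots,c_{n-1})\subseteq\kappa$, if $\gamma\in I$ lies above $\vec\xi$, and if $s\in[I]^n$ lies above $\gamma$, then
\[\gamma\in A\EQ\mathfrak A\models\gamma\in t(\vec\xi,s)\EQ N\models c_0\in t(\vec\xi,c_1,\dots,c_n)\EQ\kappa\in j(A).\]
Thus $I$ decides $M$, and $U=U(M,I)$ consists of those $A$ with $\kappa\in j(A)$. For a $\kappa$-sequence $\vec A\in M$, the set $\Set{\xi}{A_\xi\in U}=\Set{\xi<\kappa}{\kappa\in j(\vec A)_\xi}$ is in $N$, and hence in $M$. If this set equals $\kappa$, then $\kappa\in j(\Delta_\xi A_\xi)$. So $U$ is $\kappa$-amenable and $M$-normal. By Lemma \ref{tail}, it is countably complete, and it is normal if $I$ is stationary. This proves both forward implications.

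Conversely, assume $\sB(\Psi_R)$ or $\sB(\Psi_{iR})$, so that $\kappa$ is regular. Given $c:[\kappa]^{<\omega}\to2$, take a corresponding pair $\langle M,U\rangle$ with $c\in M$. Lemma \ref{rowbottom} yields sets $H_n\in U$ such that $c$ is constant on $[H_n]^n$. If $U$ is countably complete, then $\bigcap_nH_n$ meets every final segment of $\kappa$, and so has size $\kappa$. If $U$ is stationary-complete, then $\bigcap_nH_n$ is stationary.
\end{proof}

\section{$\omega$-Ramsey and $\Delta^\forall_\omega$-Ramsey cardinals}\label{sec:delta}

A regular $\kappa$ is \emph{$\omega$-Ramsey} if $\sC^*(\Psi_{wR})$ holds, and it is \emph{$\Delta^\forall_\omega$-Ramsey} if $\sC^*(\Psi_{cie}+\text{normal})$ holds. The main task in this section is to recover models of size $\kappa$ from smaller ones. We do so by choosing the steps of a tower inside a small model.

\begin{proof}[Proof of Theorem \ref{main}(2b) and (2c)]
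For (2b), by Lemmas \ref{down} and \ref{regular}, we only need to derive $\sC^*(\Psi_{wR})$ from $\sC(\Psi_{wR})$. Given $x\in\HH\theta$, take a large $\Theta$ and a weak $\kappa$-model $M\prec\HH\Theta$ that contains $x$ and $\HH\theta$ and carries $\Psi_{wR}$. Then $M\cap\HH\theta\prec\HH\theta$ has the same subsets of $\kappa$ as $M$, and the same $\kappa$-sequences of such sets. Its ultrapower embeds into that of $M$, so it carries $\Psi_{wR}$.

We turn to (2c). If $\kappa$ is $\Delta^\forall_\omega$-Ramsey, then all four statements hold by Lemma \ref{down}. Each of them implies $\sA(\Psi_{iR})$, by Lemmas \ref{basic}(2) and \ref{down}. So assume $\sA(\Psi_{iR})$. Then $\kappa$ is regular. Given $x\in\HH\theta$, take a large $\Theta$, a model $M\prec\HH\Theta$ containing $x$ and $\HH\theta$, and an $M$-ultrafilter $U$ with $\Psi_{iR}$.

We build a tower in $\HH\theta$ with $x\in M_0$, $M_n\in M$ and $H_n\in U$. At step $n$, elementarity provides a suitable $M_n$ in $M$, together with a colouring $c_{M_n}\in M$ as in Lemma \ref{colour}. Lemma \ref{rowbottom} provides a homogeneous set in $U$, and we let $H_n$ be its intersection with the earlier $H_k$. Since $U$ is stationary-complete, $\bigcap_nH_n$ is stationary. By Lemma \ref{tower}(2), the limit of this tower satisfies $\Psi_{cie}$ and is normal.
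\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Necessity of the corrections}

In this section, we prove Theorem \ref{counter}. Nothing here is used in the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{counter}(1)--(3)]
(1) This follows from Theorem \ref{main}(4b). Explicitly, every countable $M\prec\HH\theta$ contains an injection from $\omega_1$ into $\pow(\omega)$, so the intersection of an $M$-ultrafilter on $\omega_1$ has at most one element.

(2) By Lemma \ref{basic}(2) and Theorem \ref{main}(5c), both statements are equivalent to ineffability. Every ineffable cardinal is a limit of weakly ineffable cardinals (see \cite[Section 3]{Gi}).

(3) Let $\kappa$ be the cardinal in question. It is not Mahlo, so it is not weakly compact. By Theorem \ref{main}(1), it is not $\Delta^\forall_\omega$-Ramsey. Given an infinite $\lambda<\kappa$, a strongly compact cardinal between $\lambda$ and $\kappa$ allows us to extend the club filter on $\kappa$ to a ${<}\lambda^+$-complete ultrafilter $F$. If $M\prec\HH\theta$ is a $(\lambda,\kappa)$-model with $F\in M$, then $U=F\cap M$ is uniform and $\kappa$-amenable, and $\bigcap U\in F$ is stationary.
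\end{proof}

For the last item, we use a theorem of Abraham and Shelah \cite[Theorem 1]{AS}. A set $T\subseteq\kappa^+$ is \emph{fat} if its intersection with each club contains closed sets of arbitrarily large order type below $\kappa^+$. If $\kappa^{<\kappa}=\kappa$ and $T$ is fat, then some forcing adds a club subset of $T$ without adding $\kappa$-sequences of ordinals.

\begin{proof}[Proof of Theorem \ref{counter}(4)]
Let $\kappa$ be the least Silver indiscernible, let $j:\LL\to\LL$ be elementary with critical point $\kappa$, and let $\nu=(\kappa^+)^{\LL}$. Let $\alpha>\nu$ be least with $\LL_\alpha\models\ZFC$. This ordinal is countable. In $\LL_\alpha$, define
\[S=\Set{\gamma<\nu}{\exists\xi\ \ \LL_\xi\models\ZFC+\text{``}\gamma=\kappa^+\text{''}}.\]

\smallskip
\noindent\emph{Claim 1. In $\LL_\alpha$, the set $\nu\setminus S$ is fat.}

Work in $\LL_\alpha$, and fix a club $C\subseteq\nu$ and $\rho<\nu$. Let $X(\beta)$ be the Skolem hull of $\beta\cup\{\kappa,C,\rho\}$ in $\LL_{\nu^+}$. Then $E=\Set{\beta\in(\kappa,\nu)}{X(\beta)\cap\nu=\beta}$ is a club subset of $C$ with $\rho<\min E$. As $\rho$ is arbitrary, it suffices to show that $\gamma\notin S$ whenever $\gamma$ is a limit point of $E$ and $E\cap\gamma$ has order type at most $\rho$.

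The hull $X(\gamma)$ collapses to some $\LL_\eta$, and $\nu$ is mapped to $\gamma$. By elementarity and the minimality of $\alpha$, no $\LL_\xi$ with $\gamma<\xi\leq\eta$ satisfies $\ZFC$. If $\xi>\eta$ and $\LL_\xi\models\ZFC$, then $\LL_\xi$ computes $E\cap\gamma$ by forming hulls in $\LL_\eta$. So $\gamma$ is singular in $\LL_\xi$. This proves the claim.

\smallskip
Let $W$ be a generic extension of $\LL_\alpha$ that has no new $\kappa$-sequences of ordinals and contains a club $C\subseteq\nu\setminus S$. In $W$, the cardinal $\kappa$ is inaccessible and $\nu=\kappa^+$.

\smallskip
\noindent\emph{Claim 2. In $W$, the cardinal $\kappa$ is not $\omega$-Ramsey.}

Otherwise, in $W$, some weak $\kappa$-model $M\prec\HH{\nu^+}$ with $C\in M$ carries $\Psi_{wR}$. Then $\gamma=M\cap\nu\in C$. Let $k:M\to N$ be the ultrapower map, with $N$ transitive. By normality and amenability, $k$ has critical point $\kappa$, and $M$ and $N$ have the same subsets of $\kappa$ (see \cite[Section 19]{Ka}). Thus $\gamma=(\kappa^+)^N$. Since $k(\kappa)$ is inaccessible in $N$, the level $\LL_{k(\kappa)}$ is a model of $\ZFC$ in which $\gamma$ is a cardinal. By the elementarity of $M$, every ordinal between $\kappa$ and $\gamma$ has size $\kappa$ in $\LL_\gamma$. Hence $\gamma\in S$, a contradiction.

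\smallskip
\noindent\emph{Claim 3. In $W$, the statement $\sA(\Psi_{wR})$ holds.}

Fix $\theta$, $\lambda$ and $x$ in $W$. For $\gamma<\kappa$, define in $W$ the tree $T_\gamma$ of all finite $\subseteq$-increasing sequences $\langle Z_0,\dots,Z_n\rangle$ of $(\lambda,\kappa)$-models $Z_i\prec\HH\theta$ such that
\begin{itemize}
\item $x\in Z_0$ and $Z_n\cap\kappa\subseteq\gamma$, and
\item for $i<n$ and each list $\vec d\in Z_i$, there is $z\in\pow(\kappa)\cap Z_{i+1}$ with $d_\gamma=z\cap\gamma$.
\end{itemize}
Working outside $W$, we choose models $Z_n\in W$ as follows. Let $Z_0$ contain $x$. Given $Z_n$, take an enumeration in $W$ of its lists in order type $\lambda$. This enumeration is coded by a subset of $\kappa$, so it lies in $\LL$. Applying $j$ to it, we see that the family of all $j(\vec d\,)_\kappa$ for lists $\vec d\in Z_n$ lies in $W$ and has size at most $\lambda$ there. Let $Z_{n+1}\supseteq Z_n$ include this family. Since $j(z)\cap\kappa=z$ for all $z\subseteq\kappa$ in $\LL$, the set
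\[B_n=\Set{\gamma<\kappa}{\langle Z_0,\dots,Z_n\rangle\in T_\gamma}\in\LL\]
satisfies $\kappa\in j(B_n)$.

Suppose that all $T_\gamma$ are well-founded in $W$. Let $f_n(\gamma)$ be the rank of $\langle Z_0,\dots,Z_n\rangle$ in $T_\gamma$ for $\gamma\in B_n$, and $0$ elsewhere. Each $f_n$ lies in $W$, and hence in $\LL$. We have $f_{n+1}<f_n$ on $B_{n+1}$, so the ordinals $j(f_n)(\kappa)$ decrease forever, a contradiction.

So $W$ contains a branch through some $T_\gamma$. Its union is a $(\lambda,\kappa)$-model $M\prec\HH\theta$ with $x\in M$ and $M\cap\kappa\subseteq\gamma$. Thus $U=\Set{A\in\pow(\kappa)\cap M}{\gamma\in A}$ is uniform, and the map $[f]\mapsto f(\gamma)$ shows that its ultrapower is well-founded. Given a $\kappa$-sequence $\vec A\in M$, consider the list $d_\beta=\Set{\xi<\beta}{\beta\in A_\xi}$, and take $z\in\pow(\kappa)\cap M$ with $d_\gamma=z\cap\gamma$. Then $z$ witnesses amenability for $\vec A$. If $A_\xi\in U$ for all $\xi\in M\cap\kappa$, then $z=\kappa$ by elementarity, and so $\gamma\in\Delta_\xi A_\xi$. Hence $U$ satisfies $\Psi_{wR}$.
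\end{proof}

\section{Concluding remarks and open questions}

The filter constructed in Section \ref{sec:ramsey} from a stationary set of indiscernibles is normal. Hence ineffable Ramseyness is also equivalent to $\sB(\Psi_{cie}+\text{normal})$ and, by Lemma \ref{basic}(2), to $\sB(\Psi_{cie}+\text{genuine})$. The three notions compared in \cite[Question 17.6]{HL} therefore coincide. We claim no priority for this observation; see \cite{Ho} for a general treatment of such characterizations in terms of ideal operators.

The tower in Section \ref{sec:delta} also shows why (2b) behaves differently from (2c). The models $M_n$ are elements of the small model $M$, but not subsets of it. Stationary-completeness only has to be applied to the countably many sets $H_n\in U$. In contrast, well-foundedness concerns all functions in $M_\omega$, most of which lie outside $M$. This is the point at which the argument for \cite[Theorem 9.9]{HL} does not carry over to small models. We leave the following question open.

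\begin{question}
Is there a natural strengthening $\Psi$ of $\Psi_{wR}$ such that $\sA(\Psi)$ is provably equivalent to $\omega$-Ramseyness?
\end{question}

\end{document}
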